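\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\lk}{lk}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Angle-deformations in Coxeter groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquis and M\"uhlherr proved that, in a Coxeter system $(W,R)$ of finite rank, every Coxeter generating set $S\subseteq R^W$ can be made sharp-angled by angle-deformations. We remove the hypothesis on the rank, replacing finite sequences of deformations by convergent ones. We also determine from the diagram of $S$, in every rank, exactly which families of angles occur. In infinite rank there is a new obstruction, and in general it cannot be detected in countable subdiagrams.
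\end{abstract}

\maketitle

\section{Introduction}

Let $(W,R)$ be a Coxeter system, with $R$ of any cardinality, and let $R^W$ be its set of reflections. By a \emph{base} we mean a Coxeter generating set of $W$ contained in $R^W$. An \emph{edge} of a base $S$ is a pair $\{r,s\}$ of distinct elements of $S$ whose product has finite order; this order is its \emph{label}. An edge is \emph{sharp-angled} with respect to $R$ if it is conjugate to a subset of $R$, and $S$ is sharp-angled if all its edges are.

For finite rank, M\"uhlherr \cite{Mu} conjectured that every base can be made sharp-angled by an automorphism. Ratcliffe and Tschantz \cite{RT}, and independently Grassi, found counter-examples involving the type $H_3$. Marquis and M\"uhlherr \cite{MM} proved the conjecture in the absence of $H_3$, and showed that in general a finite sequence of \emph{angle-deformations} suffices. Fioravanti \cite{Fi} has since proved the Twist Conjecture, which describes the sharp-angled bases and completes the solution of the isomorphism problem in finite rank.

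The purpose of this paper is to extend both theorems of \cite{MM} to all Coxeter systems, and to classify the bases up to the relation of being sharp-angled. We begin with the case where an automorphism is enough.

\begin{thm}\label{thm1}
Let $(W,R)$ be a Coxeter system of arbitrary rank and let $S$ be a base. Suppose that every edge of $S$ lying in a subset of type $H_3$ is sharp-angled with respect to $R$. Then some automorphism of $W$ maps $S$ onto a base which is sharp-angled with respect to $R$.
\end{thm}

An angle-deformation changes only one angle, so infinitely many may be needed. Call a sequence of bases $(S_\beta)_{\beta\le\lambda}$, indexed by ordinals, \emph{continuous} if for each limit ordinal $\beta\le\lambda$ and each reflection $t$ we have $t\in S_\xi\Leftrightarrow t\in S_\beta$ for all sufficiently large $\xi<\beta$.

\begin{thm}\label{thm2}
Let $(W,R)$ be a Coxeter system of arbitrary rank and let $S$ be a base. Let $(J_\beta)_{\beta<\lambda}$ be any enumeration, without repetition, of the edges of $S$ which are not sharp-angled with respect to $R$. There is a continuous sequence of bases $(S_\beta)_{\beta\le\lambda}$ with $S_0=S$ such that:
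\begin{itemize}
\item[a)] $S_{\beta+1}$ is conjugate to an angle-deformation of $S_\beta$, at an edge which generates a conjugate of $\gen{J_\beta}$;
\item[b)] every finite subset of $W$ lies in a finitely generated subgroup $G$ such that $S_\beta\cap G$ generates $G$ for all $\beta$, and $S_{\beta+1}\cap G=S_\beta\cap G$ for all but finitely many $\beta$;
\item[c)] $S_\lambda$ is sharp-angled with respect to $R$.
\end{itemize}
\end{thm}

The proof in \cite{MM} has two steps: an edge which is not sharp-angled is a so-called $\Delta$-edge, and $\Delta$-edges can be deformed. In infinite rank the second step is false. Moreover, edges which can be deformed separately need not be deformable together (see Section~\ref{examples}). Our third result identifies the missing condition.

Fix a base $S$. Let $J$ be an edge of $S$ with label $m$. In the geometric representation of another base $R$, the root lines of the two elements of $J$ make an angle $k\pi/m$, where $1\le k\le m/2$ and $k$ is prime to $m$. We put $\theta_R(J):=k$. Any assignment of such an integer to each edge of $S$ is called an \emph{angle function}. A base $R'$ is sharp-angled with respect to $R$ if and only if $\theta_{R'}=\theta_R$.

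Regard $S$ as a graph with the edges defined above. For $C\subseteq S$, let $C^\infty$ be the set of vertices outside $C$ which are non-adjacent to some vertex of $C$. A \emph{core} of an edge $J$ with label at least $5$ is an irreducible set $C\supseteq J$ of pairwise adjacent vertices. For $v\in C$, the \emph{side} $\sigma(C,v)$ is the connected component of $v$ in $C^\infty\cup\{v\}$. We call $J$ a \emph{$\Delta$-edge} if every core $C$ of $J$ generates a finite group and no vertex lies in all sides of $C$.

\begin{thm}\label{thm3}
Let $(W,S)$ be a Coxeter system of arbitrary rank, let $\theta$ be an angle function and put $\mathcal E:=\{J\mid\theta(J)\ne1\}$. There is a Coxeter generating set $R\subseteq S^W$ with $\theta_R=\theta$ if and only if the following hold.
\begin{itemize}
\item[(D)] Every member of $\mathcal E$ is a $\Delta$-edge.
\item[(PF)] One can choose a side of each core of each member of $\mathcal E$ so that every vertex lies in the chosen side of only finitely many cores.
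\end{itemize}
\end{thm}

\begin{cor}\label{countable}
If $S$ is countable, {\rm(PF)} may be replaced by the following condition: no finite subset of $S$ meets all sides of infinitely many of these cores. This replacement is not valid in rank $\aleph_1$.
\end{cor}

\subsection*{Remarks}

\noindent{\bf 1.} In finite rank, the conjugations in Theorem~\ref{thm2} can be postponed to the end and omitted, which gives Theorem~2 of \cite{MM}. Condition (PF) is then vacuous. We take from \cite{MM} the notions of angle-deformation and of $\Delta$-edge, the latter reformulated by means of their flexibility results. We also rely on their proof that (D) is necessary. Their construction of deformations is an induction on the number of `wild' vertices, which may be infinite here; we replace it by a product formula.

\smallskip\noindent{\bf 2.} The closest results in infinite rank known to us are the following. Dyer \cite{Dy2} proved that root bases of an irreducible root system are locally conjugate up to sign, with a short list of exceptions. Paolini and Rabideau \cite{PR} proved topological generation results for automorphism groups of graph products, including right-angled Coxeter groups. No angle changes in either setting. The question whether all Coxeter generating sets of $W$ consist of reflections is treated by M\"uhlherr and Nuida \cite{MN}. As in \cite{MM}, we consider only those which do.

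\smallskip
Sections~\ref{prelim} and~\ref{recall} contain the background. In Section~\ref{orient}, we use (PF) to exhaust $S$ by suitable finite subsets. The necessity of (PF) is proved in Section~\ref{necessity}. In Section~\ref{existence}, we deform one edge while preserving the subgroups generated by all these finite subsets. The theorems are proved in Section~\ref{proofs}, and Section~\ref{examples} gives the examples.

\section{Preliminaries}\label{prelim}

\subsection{Diagrams}

Let $S$ be a base. A subset of $S$ is \emph{spherical} if it generates a finite group, \emph{$2$-spherical} if its elements are pairwise adjacent, and \emph{irreducible} if it has no partition into two non-empty commuting subsets. For $C\subseteq S$, we write $C^{\fin}$ for the set of vertices outside $C$ adjacent to all of $C$, and $C^\perp$ for the set of those commuting with all of $C$. A \emph{$C$-component} is a connected component $L$ of $C^\infty$. Its \emph{boundary} $\partial L$ is the set of vertices of $C$ having a neighbour in $L$. Thus $\sigma(C,v)$ consists of $v$ and the $C$-components $L$ with $v\in\partial L$.

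Following \cite{MM}, we call $C$ \emph{flexible} if $\partial L\neq C$ for every $C$-component $L$. An edge with label at least $5$ is then a $\Delta$-edge precisely when its cores are spherical and flexible. Such cores have type $I_2(m)$, $H_3$ or $H_4$.

\subsection{Reflection subgroups}

A subgroup is \emph{$R$-standard} if it is generated by a subset of $R$, and \emph{$R$-parabolic} if it is conjugate to an $R$-standard one. For $w\in W$, let $N_R(w)$ be the finite set of reflections $t$ with $\ell_R(tw)<\ell_R(w)$. Writing $+$ for symmetric difference, we have
\begin{equation}\label{change}
N_{dRd^{-1}}(w)=N_R(d)+N_R(w)+wN_R(d)w^{-1}\qquad(d,w\in W).
\end{equation}

We use the following results of Dyer \cite{Dy1}, valid in every rank; see also Deodhar \cite{De}. If $G\le W$ is generated by reflections, then
\[\chi_R(G):=\{t\in R^W\mid N_R(t)\cap G=\{t\}\}\]
is a Coxeter generating set of $G$. Its set of reflections is $R^W\cap G$, and $N_{\chi_R(G)}(g)=N_R(g)\cap G$ for $g\in G$. Any two bases of a Coxeter system have the same reflections and the same cardinality.

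The set $N_R(w)$ generates the same subgroup as the letters of a reduced word for $w$. Applying this to $\chi_R(G)$ gives the following criterion.

\begin{lemma}\label{standard}
Let $Y\subseteq G$. Then $\gen Y$ is $\chi_R(G)$-standard if and only if $N_R(y)\cap G\subseteq\gen Y$ for all $y\in Y$.
\end{lemma}

We also use the Davis complex of $(W,R)$, see \cite{Da}. It is the directed union of the Davis complexes of the finite subsets of $R$, so the following facts hold in every rank. Its chambers are indexed by $W$. The wall of a reflection is connected, and the walls of $t$ and $t'$ meet if and only if $tt'$ has finite order. The wall of $t$ separates the chambers $d$ and $wd$ if and only if $t\in N_{dRd^{-1}}(w)$.

\subsection{Angles}

The next lemma is well known; compare \cite[Appendix~A]{CP}.

\begin{lemma}\label{parabolic}
Let $R$ and $S$ be bases.
\begin{itemize}
\item[a)] If $K\subseteq S$ is spherical, then $\gen K$ is $R$-parabolic of rank $|K|$.
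\item[b)] Let $K\subseteq R^W$ be a Coxeter generating set of a finite $R$-parabolic subgroup. If the root lines of each edge of $K$ make the angle $\pi/m$, where $m$ is its label, then $K$ is conjugate to a subset of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $P$ be a minimal finite $R$-parabolic subgroup containing $K$. Pointwise stabilizers in finite reflection groups are parabolic, so the roots of $K$ span those of $P$. Hence $P$ has rank at most $|K|$. As $K\subseteq\chi_S(P)$, we get $K=\chi_S(P)$.

b) We may assume $\gen K=\gen I$ with $I\subseteq R$. The Coxeter diagram of $K$ is a forest, so unit roots for $K$ can be chosen with inner products $-\cos(\pi/m)$. They form a simple system of the finite reflection group $\gen I$, and simple systems are conjugate.
\end{proof}

By a), the set $\mathcal P$ of finite parabolic subgroups of rank two does not depend on the base. For $P\in\mathcal P$ of order $2m$, consider the elements $\rho^{\pm1}$ of $P$ which rotate through $\pm2\pi/m$ in the geometric representation of $R$. Two bases \emph{agree at $P$} if they single out the same elements. This depends only on the conjugacy class of $P$.

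If $P$ is generated by an edge $J=\{r,s\}$ of $S$, then $rs=\rho^{\pm\theta_R(J)}$. Hence $R$ and $R'$ agree at $P$ if and only if $\theta_R(J)=\theta_{R'}(J)$. By b), $J$ is sharp-angled with respect to $R$ if and only if $S$ and $R$ agree at $P$. This proves:

\begin{lemma}\label{angles}
A base $R'$ is sharp-angled with respect to $R$ if and only if $R$ and $R'$ agree at all $P\in\mathcal P$, that is, if and only if $\theta_{R'}=\theta_R$.
\end{lemma}

Edges with label at most $4$ are always sharp-angled.

\section{Angle-deformations and $\Delta$-edges}\label{recall}

\begin{definition}[{\cite[Section~3]{MM}}]\label{defdef}
Let $J=\{r,s\}$ be an edge of a base $S$, and let $\omega\in\gen J$ satisfy $\gen{\omega r\omega^{-1},s}=\gen J$. An \emph{$(r,s,\omega)$-deformation} is a map $\delta\colon S\to W$ such that:
\begin{itemize}
\item $\delta(S)$ is a base, $\delta(r)=\omega r\omega^{-1}$ and $\delta(s)=s$;
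\item some bijection from the edges of $S$ to those of $\delta(S)$ takes $J$ to $\delta(J)$ and every other edge to a conjugate of itself.
\end{itemize}
We then call $\delta(S)$ an \emph{angle-deformation of $S$ at $J$}.
\end{definition}

In particular, $S$ and $\delta(S)$ agree at every $P\in\mathcal P$ which is not conjugate to $\gen J$.

\begin{prop}\label{delta}
If an edge $J$ of a base $S$ is not sharp-angled with respect to a base $R$, then it is a $\Delta$-edge.
\end{prop}

\begin{proof}
Let $B$ be a finite set with $J\subseteq B\subseteq S$. It consists of reflections of an $R$-standard subgroup of finite rank, and $(\gen B,B)$ is a Coxeter system. In this situation, \cite[Proposition~8.4]{MM} shows that $J$ is a $\Delta$-edge of $B$ in the sense of that paper. The cores of $J$ in $B$ are then spherical by their condition (DE1), and flexible in $B$ by \cite[Lemma~2.8, Propositions~9.3 and~9.7]{MM}.

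A non-spherical core in $S$ would contain a non-spherical core of finite cardinality. Likewise, if a spherical core $C$ had a $C$-component with boundary $C$, some finite connected subset of that component would be adjacent to every vertex of $C$. Both are excluded by taking $B$ large enough.
\end{proof}

The other fact that we quote comes from the outer automorphisms of the groups of type $H_3$ and $H_4$; see \cite{FH} and \cite[Lemma~7.1, Proposition~7.5]{MM}.

\begin{lemma}\label{galois}
A Coxeter system of type $H_3$ or $H_4$ has a base of the same type with respect to which its edge with label $5$ is not sharp-angled.
\end{lemma}

\section{Orientations}\label{orient}

In this section, $\mathcal E$ is a set of $\Delta$-edges of $S$, and `core' means a core of a member of $\mathcal E$. Two cores are \emph{distant} if their union is not $2$-spherical. Two cores which intersect and are not distant are nested. Indeed, their union is a core, of type $I_2(m)$, $H_3$ or $H_4$, and both contain its only edge with label at least $5$.

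If $C$ and $D$ are distant, then $D\cap C^\infty$ is non-empty and lies in a single $C$-component, which we denote by $L_{CD}$.

\begin{lemma}\label{sides}
Let $C,D$ be distant cores and let $v\in C$.
\begin{itemize}
\item[a)] $D$ meets $\sigma(C,v)$ if and only if $v\in\partial L_{CD}$. In that case $L_{CD}\subseteq\sigma(C,v)$.
\item[b)] If $D$ misses $\sigma(C,v)$, then $\sigma(C,v)\subseteq L_{DC}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from the definitions, as $C\cap D\subseteq\partial L_{CD}$. For b), pick $d\in D\cap C^\infty$. No vertex of $\sigma(C,v)$ is equal or adjacent to $d$. So $\sigma(C,v)$ is a connected subset of $D^\infty$, and it contains $v\in C$.
\end{proof}

\begin{definition}
An \emph{orientation} is a choice of a vertex $v_C$ in each core $C$. We write $\sigma_C:=\sigma(C,v_C)$. The orientation is \emph{point-finite} if each vertex lies in $\sigma_C$ for only finitely many $C$. It is \emph{coherent} if there are no distant cores $C,D$ such that $C$ meets $\sigma_D$ and $D$ meets $\sigma_C$. A set $X\subseteq S$ is \emph{closed} if it contains every core $C$ with $X\cap\sigma_C\ne\emptyset$.
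\end{definition}

Unions of closed sets are closed. Coherence is modelled on the consistent choices of half-spaces in Sageev's construction \cite{Sa}.

\begin{prop}\label{coherent}
Given a point-finite orientation, there is a coherent point-finite orientation for which all closed sets of the given one remain closed.
\end{prop}

\begin{proof}
Well-order the cores. We choose new sides $\sigma'_C$ recursively, keeping the choices coherent and maintaining the following property.
\begin{itemize}
\item[$(*)$] If $\sigma'_C\ne\sigma_C$, then some earlier core $D$ meets $\sigma_C$ and satisfies $\sigma'_C\subseteq\sigma_D\cap\sigma'_D$.
\end{itemize}
Let $\mathcal A$ be the set of earlier cores $D$, distant from $C$, such that $C$ meets $\sigma'_D$. Coherence requires $\sigma'_C$ to miss all members of $\mathcal A$. If $\sigma_C$ does so, we put $\sigma'_C:=\sigma_C$. Suppose that it does not.

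Let $D,D'\in\mathcal A$ and $v\in\partial L_{CD}\setminus\partial L_{CD'}$. Lemma~\ref{sides} gives
\[L_{CD}\subseteq\sigma(C,v)\subseteq L_{D'C}\subseteq\sigma'_{D'}.\]
So $D$ is distant from $D'$ and meets $\sigma'_{D'}$. As the earlier choices are coherent, this cannot also hold with $D$ and $D'$ exchanged. The sets $\partial L_{CD}$, for $D\in\mathcal A$, therefore form a chain.

Let $D$ be the earliest member of $\mathcal A$ for which $\partial L_{CD}$ is largest. Then $D$ meets $\sigma_C$. By flexibility, there is $v\in C\setminus\partial L_{CD}$. Put $\sigma'_C:=\sigma(C,v)$. This side misses all members of $\mathcal A$, and $\sigma'_C\subseteq L_{DC}\subseteq\sigma'_D$.

To obtain $(*)$, it remains to see that $C$ meets $\sigma_D$, for then $L_{DC}\subseteq\sigma_D$. Otherwise $\sigma_D\subseteq L_{CD}$ and $\sigma_D\ne\sigma'_D$. By $(*)$ for $D$, some core $D_1$ earlier than $D$ meets $\sigma_D$ and satisfies $\sigma'_D\subseteq\sigma'_{D_1}$. Then $D_1\in\mathcal A$ and $L_{CD_1}=L_{CD}$, contrary to the choice of $D$. This completes the recursion.

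Suppose $x\in\sigma'_C$ with $\sigma'_C\ne\sigma_C$, and take $D$ as in $(*)$. Given $x$, there are finitely many possibilities for $D$, since $x\in\sigma_D$. Given $D$, there are finitely many for $C$, since $\sigma_C$ meets $D$. So the new orientation is point-finite. Finally, a set which contains $x$ and is closed for the old orientation contains $D$, and hence $C$.
\end{proof}

For the rest of this section, fix a coherent point-finite orientation. Write $C\nearrow C'$ if there are cores $C=C_1\subsetneq\dots\subsetneq C_k=C'$, with $k\ge1$, such that $v_{C_{i+1}}\in C_i$ for all $i<k$. Note that $k\le3$.

\begin{lemma}\label{nested}
Suppose that $C\nearrow C'$, that $C'$ is distant from $D$ and that $C'$ meets $\sigma_D$. Then $\sigma_C\subseteq\sigma_D\cap D^\infty$.
\end{lemma}

\begin{proof}
By coherence, $D$ misses $\sigma_{C'}$. Hence $\sigma_{C'}\subseteq L_{DC'}\subseteq\sigma_D\cap D^\infty$ by Lemma~\ref{sides}. If $k>1$, then $C_{k-1}$ contains $v_{C'}$, so it too is distant from $D$ and meets $\sigma_D$. We conclude by induction on $k$.
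\end{proof}

\begin{prop}\label{closure}
Every finite subset of $S$ lies in a finite closed set.
\end{prop}

\begin{proof}
It suffices to treat one vertex $x$. Let $X$ consist of $x$ and the vertices of all cores $C'$ such that $C\nearrow C'$ for some $C$ with $x\in\sigma_C$. By point-finiteness, $X$ is finite.

Suppose that $X$ meets $\sigma_D$. If $x\in\sigma_D$, then $D\subseteq X$. Otherwise $\sigma_D$ meets one of the cores $C'$, and by Lemma~\ref{nested} this core is not distant from $D$. So $v_D\in C'$, and the two cores are nested. Thus $D\subseteq C'$ or $C'\nearrow D$, and in both cases $D\subseteq X$.
\end{proof}

\section{The orientation defined by a second base}\label{necessity}

In this section, $R$ and $S$ are bases, and $\mathcal E$ is the set of edges of $S$ which are not sharp-angled with respect to $R$. They are $\Delta$-edges by Proposition~\ref{delta}.

\begin{lemma}\label{union}
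Let $C$ be a core of $J\in\mathcal E$, and let $\Sigma$ be a base of $\gen C$ with respect to which $J$ is not sharp-angled. If $K_1,K_2\subsetneq C$ generate $\Sigma$-standard subgroups, then $K_1\cup K_2\ne C$.
\end{lemma}

\begin{proof}
Adjoin to $\gen C$ two involutions $z_1,z_2$, with the relations that they commute and that $z_i$ centralizes $\gen{K_i}$. Both $C\cup\{z_1,z_2\}$ and $\Sigma\cup\{z_1,z_2\}$ are Coxeter generating sets of the resulting group, with the same reflections. By Proposition~\ref{delta}, $C$ is flexible in the first of them. But there $\{z_1,z_2\}$ is a $C$-component with boundary $K_1\cup K_2$.
\end{proof}

Call a proper subset $K$ of a core $C$ \emph{visible} if $\gen K$ is $\chi_R(\gen C)$-standard. Angles in $\gen C$ are the same for $\chi_R(\gen C)$ as for $R$. So Lemma~\ref{union} shows that a union of visible subsets is visible. We can therefore choose $v_C\in C$ outside all visible subsets. This defines an orientation.

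\begin{lemma}\label{visible}
If $K\subsetneq C$ is visible and $x\in\sigma_C$, then $N_R(x)\cap\gen C\not\subseteq\gen K$.
\end{lemma}

\begin{proof}
Assume the contrary. As $x\in N_R(x)$ and $v_C\notin K$, we have $x\ne v_C$. So $x$ lies in a $C$-component $L$ with $v_C\in\partial L$. Using a palindromic reduced word, write $x=dyd^{-1}$ with $y\in R$ and $N_R(d)\subseteq N_R(x)$. Put
\[\Sigma:=\chi_R(\gen C),\qquad\Sigma':=\chi_{dRd^{-1}}(\gen C).\]
We have $N_R(d)\cap\gen C\subseteq\gen K$. By \eqref{change} and Lemma~\ref{standard}, a subgroup between $\gen K$ and $\gen C$ is therefore $\Sigma$-standard if and only if it is $\Sigma'$-standard. In particular, $\gen K$ is $\Sigma'$-standard.

Let $U$ be the union of the walls of the elements of $L$ in the Davis complex of $(W,R)$. It is connected and meets the chamber $d$. Let $t$ be a reflection in $\gen C\setminus\gen{\partial L}$. For $l\in L$, the splitting
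\[\gen{C\cup\{l\}}=\gen C*_{\gen{\partial L}}\gen{\partial L\cup\{l\}}\]
shows that $tl$ has infinite order. So $U$ misses the wall of every such $t$.

Let $k\in\partial L$. Since $U$ meets the wall of $k$, the set $U\cup kU$ is connected. It meets the chambers $d$ and $kd$, and it still misses all the walls just considered. Hence $N_{dRd^{-1}}(k)\cap\gen C\subseteq\gen{\partial L}$. By Lemma~\ref{standard}, $\gen{\partial L}$ is $\Sigma'$-standard.

Now $\partial L\ne C$ by flexibility, so $K\cup\partial L\ne C$ by Lemma~\ref{union} applied to $\Sigma'$. The subgroup $\gen{K\cup\partial L}$ is $\Sigma'$-standard, hence $\Sigma$-standard. Thus $K\cup\partial L$ is visible and contains $v_C$, a contradiction.
\end{proof}

\begin{prop}\label{pf}
This orientation is point-finite. Every $X\subseteq S$ which generates an $R$-standard subgroup is closed.
\end{prop}

\begin{proof}
Let $x\in S$. Choose finite subsets $X_0\subseteq\dots\subseteq X_4$ of $S$ with $N_R(x)\subseteq\gen{X_0}$ and $N_R(y)\subseteq\gen{X_{i+1}}$ for all $y\in X_i$, $i<4$. Let $C$ be a core not contained in $X_4$. As $|C|\le4$, we have $C\cap X_i=C\cap X_{i+1}=:K$ for some $i$. By Lemma~\ref{standard}, $K$ is visible. Moreover $N_R(x)\cap\gen C\subseteq\gen K$, so $x\notin\sigma_C$ by Lemma~\ref{visible}. This proves point-finiteness.

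If $\gen X$ is $R$-standard, $x\in X$ and $C\not\subseteq X$, the same argument applies with $K=C\cap X$.
\end{proof}

\section{Existence of angle-deformations}\label{existence}

In this section, $J=\{r,s\}$ is a $\Delta$-edge of $S$, and `core' means a core of $J$. We assume that a coherent point-finite orientation of these cores is given, and name the elements of $J$ so that $v_J=r$. We fix $\omega\in\gen J$ such that $r':=\omega r\omega^{-1}$ and $s$ generate $\gen J$, and $\{r',s\}$ is not conjugate to $J$ in $\gen J$. Our aim is the following result.

\begin{prop}\label{single}
There are an $(r,s,\omega)$-deformation $\delta$ of $S$ and $c\in W$ such that $S':=c^{-1}\delta(S)c$ has the following properties for every finite closed set $X$.
\begin{itemize}
\item[a)] $\gen X$ is $S'$-standard.
\item[b)] If $J\not\subseteq X$, then $X\subseteq S'$.
\end{itemize}
If $J$ lies in no subset of type $H_3$, we may moreover assume that $c=1$ and that $\delta$ extends to an automorphism of $W$. This automorphism stabilizes each $\gen X$, is the identity on $X$ if $J\not\subseteq X$, and maps the subgroup generated by any edge to a conjugate.
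\end{prop}

We first deform the cores, then $\widehat J:=J\cup J^{\fin}$, and finally attach the $J$-components.

\subsection{The cores}

Let $\mathcal H$ be the set of cores of type $H_4$. Any two of them are distant, so by coherence at most one has $v_C\in J$. For $C\in\mathcal H$, put $w_C:=v_C$ if $v_C\notin J$, and otherwise let $w_C$ be any vertex of $C\setminus J$. Put $M_C:=\sigma(C,w_C)$. Each vertex lies in $M_C$ for only finitely many $C$, and
\begin{equation}\label{Mclosed}
\text{a closed set which contains $J$ and meets $M_C$ contains $C$.}
\end{equation}
If $C'\in\mathcal H\setminus\{C\}$ meets $M_C$, then it meets $\sigma_C$, so $\sigma_{C'}\subsetneq\sigma_C$ by Lemma~\ref{nested}. We can thus fix a total order on $\mathcal H$ such that
\begin{equation}\label{order}
C<C'\quad\text{whenever $C'\ne C$ and $C'$ meets $M_C$.}
\end{equation}

\begin{lemma}\label{local}
There are reflections $\hat y\in\gen{J\cup\{y\}}$ for $y\in J^{\fin}$, with $\hat y=y$ for $y\in J^\perp$, and elements $\tau_D\in\gen D$ centralizing $J$ for $D\in\mathcal H$, such that the following holds for every core $D$. The assignment
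\[r\mapsto r',\qquad s\mapsto s,\qquad
y\mapsto\begin{cases}\tau_D\hat y\tau_D^{-1}&\text{if $D\in\mathcal H$ and $y=w_D$,}\\
\hat y&\text{for the other $y\in D\setminus J$,}\end{cases}\]
defines an automorphism $\alpha_D$ of $\gen D$. Every $K\subseteq D$ with $J\not\subseteq K$ is conjugate in $\gen D$ to a subset of $\alpha_D(D)$.
\end{lemma}

\begin{proof}
For $D=J$ this is clear. If $D\ne J$, the label of $J$ is $5$ and there are only two possible angles. So Lemma~\ref{galois} gives a base $\Sigma_D$ of $\gen D$, of the same type as $D$, for which $r'$ and $s$ make the angle $\pi/5$.

Let $t\in J^{\fin}\setminus J^\perp$, so that $D=J\cup\{t\}$ has type $H_3$. By Lemma~\ref{parabolic}, some conjugate of $\Sigma_D$ has the form $\{r',s,\hat t\}$. The longest element of $(\gen J,\{r',s\})$ exchanges $r'$ and $s$. Conjugating $\hat t$ by it if necessary, we may assume that $\alpha_D$ preserves labels.

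Let $D=J\cup\{t,u\}\in\mathcal H$ with $u\in J^\perp$. By Lemma~\ref{parabolic} again, some conjugate of $\Sigma_D$ has the form $\{r',s,\hat t,u'\}$. Its type is $H_4$, so $u'$ centralizes $J$. In the root system $H_4$, the roots orthogonal to a subsystem $I_2(5)$ form another subsystem $I_2(5)$. Hence $u'=\tau u\tau^{-1}$ for some $\tau\in\gen D$ centralizing $J$. Put $\tau_D:=\tau$ if $w_D=u$, and $\tau_D:=\tau^{-1}$ if $w_D=t$.

In both cases $\alpha_D(D)$ is conjugate to $\Sigma_D$. The last assertion follows from Lemma~\ref{parabolic}, as the labels in $K$ are at most $3$.
\end{proof}

We extend $\alpha_D$ to $\gen{D\cup D^\perp}$ by the identity on $D^\perp$. It maps each edge of $D\cup D^\perp$ other than $J$ to a conjugate. This is clear for $D=J$. In types $H_3$ and $H_4$ it follows from the lemma, because there all reflections are conjugate, and so are any two edges with the same label.

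\subsection{An automorphism of $\gen{\widehat J\,}$}

For a $J$-component $L$, let $\lk(L)$ be the set of all vertices outside $L$ with a neighbour in $L$. Then $\lk(L)\subseteq\widehat J$, and $J\not\subseteq\lk(L)$ by flexibility.

Call $Y\subseteq J^{\fin}$ \emph{linked} if it is finite and $2$-spherical, or if $Y=\lk(L)\setminus J$ for a $J$-component $L$. Since $J^\infty\subseteq C^\infty$ for every core $C$, a linked set has the following property.
\begin{itemize}
\item[(L)] If $C$ is a core and $Y\cap C^\infty\ne\emptyset$, then $Y\cap C^\infty$ lies in a single $C$-component, whose boundary contains $J\cup(Y\cap C)$.
\end{itemize}
Let $D$ be a maximal core contained in $J\cup Y$. By (L) and flexibility, $Y\cap D^\infty=\emptyset$. By maximality, $Y\subseteq D\cup D^\perp$. In particular $D$ is unique, and we denote it by $D_Y$.

Only finitely many $M_C$ meet $Y$: when $Y=\lk(L)\setminus J$, each of them contains $L$. We define
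\[g_Y:=\prod_{C\in\mathcal H\setminus\{D_Y\},\ M_C\cap Y\ne\emptyset}\tau_C,\]
with the factors in increasing order from left to right. We write $g_y$ for $g_{\{y\}}$; its factors correspond to all $C\in\mathcal H$ with $y\in M_C$. Define $\alpha\colon\widehat J\to\gen{\widehat J\,}$ by
\[\alpha(r):=r',\qquad\alpha(s):=s,\qquad\alpha(y):=g_y\hat yg_y^{-1}\quad(y\in J^{\fin}).\]

\begin{lemma}\label{linked}
Let $Y$ be linked and let $C\in\mathcal H\setminus\{D_Y\}$. If $Y$ meets $M_C$, then $Y\subseteq M_C\cup C^\perp$.
\end{lemma}

\begin{proof}
Write $C=J\cup\{w_C,z\}$. As $C\ne D_Y$, the set $Y$ does not contain both $w_C$ and $z$. If $Y\cap C^\infty=\emptyset$, then $w_C\in Y$ and so $z\notin Y$. Otherwise, the component given by (L) lies in $M_C$. Its boundary contains $J\cup\{w_C\}\cup(Y\cap C)$, so again $z\notin Y$, by flexibility. In both cases $Y\setminus M_C\subseteq C^{\fin}$. Finally $C^{\fin}=C^\perp$, since $C$ is a maximal core.
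\end{proof}

\begin{lemma}\label{formula}
If $Y$ is linked and $D=D_Y$, then $\alpha(y)=g_Y\alpha_D(y)g_Y^{-1}$ for all $y\in J\cup Y$.
\end{lemma}

\begin{proof}
As $g_Y$ centralizes $J$, we may assume $y\in Y$. Suppose that $C$ occurs in the product $g_Y$ but not in $g_y$. By Lemma~\ref{linked}, $y\in C^\perp$, so $\tau_C$ commutes with $\hat y=y$. We claim that $C'<C$ for every $C'$ occurring in $g_y$. Let $t$ be the vertex of $C$ outside $J\cup J^\perp$. The set $\{t,y\}$ is linked, its core is $J\cup\{t\}$, and it meets $M_{C'}$. Lemma~\ref{linked} gives $t\in M_{C'}$, and the claim follows from \eqref{order}.

Suppose first that $D\notin\mathcal H$ or $y\ne w_D$. As $y\notin D^\infty$, the core $D$ does not occur in $g_y$. So every core occurring in $g_y$ occurs in $g_Y$. By the claim, $g_Y$ is $g_y$ followed by factors which commute with $\hat y$, as required.

Suppose now that $D\in\mathcal H$ and $y=w_D$, and let $C$ occur in $g_Y$. By Lemma~\ref{linked}, the vertex of $D$ outside $J\cup J^\perp$ lies in $M_C$, so $C<D$. Since $D$ occurs in $g_y$, the claim shows that $C$ does too. Hence $g_y=g_Y\tau_D$, which is again the required formula.
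\end{proof}

\begin{lemma}\label{auto}
The map $\alpha$ extends to an automorphism of $\gen{\widehat J\,}$. It maps each edge of $\widehat J$ other than $J$ to a conjugate, and it stabilizes $\gen{X\cap\widehat J\,}$ for each finite closed $X\supseteq J$.
\end{lemma}

\begin{proof}
Every edge of $\widehat J$ lies in $J\cup Y$ for some linked $Y$. So Lemma~\ref{formula} proves the statement on edges, and shows that $\alpha$ extends to an endomorphism.

Let $X\supseteq J$ be finite and closed, and put $G:=\gen{X\cap\widehat J\,}$. By \eqref{Mclosed}, $\alpha(G)\subseteq G$. Let $D\in\mathcal H$ be contained in $X$. Then $\alpha(\gen D)$ is the conjugate of $\gen D$ by $g_{D\setminus J}$, which is a product of elements $\tau_C$ with $C\subseteq X$ and $C<D$. By induction, $\alpha(G)$ contains all these finitely many groups $\gen D$.

For $y\in X\cap J^{\fin}$, it follows that $\alpha(G)$ contains $g_y$, hence $\hat y$, hence $y\in\gen{r',s,\hat y}$. Thus $\alpha(G)=G$. Finitely generated linear groups are Hopfian, by Malcev's theorem, so $\alpha$ is bijective on $G$. By Proposition~\ref{closure}, these groups $G$ exhaust $\gen{\widehat J\,}$.
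\end{proof}

\subsection{The part which is to remain fixed}

Let $E$ be the set of vertices of $\widehat J$ lying in no $\sigma_C$. Note that $r\notin E$. Choose a core $C^*$ which is maximal subject to $J\nearrow C^*$. If some $C\in\mathcal H$ has $v_C\in J$, we take $C^*:=C$. Then:
\begin{itemize}
\item every closed set containing $J$ contains $C^*$;
\item $v_C\notin C^*$ for every core $C\supsetneq C^*$;
\item $M_C=\sigma_C$ for every $C\in\mathcal H\setminus\{C^*\}$.
\end{itemize}

\begin{lemma}\label{fixed}
There is $c\in\gen{C^*}$ with $cEc^{-1}\subseteq\alpha(\widehat J\,)$.
\end{lemma}

\begin{proof}
Let $J=C_1\subsetneq\dots\subsetneq C_k=C^*$ be a chain witnessing $J\nearrow C^*$, and let $y\in E\setminus C^*$. If $y\in C_i^{\fin}\cap C_{i+1}^\infty$, then $y$ is adjacent to $v_{C_{i+1}}$ and lies in $\sigma_{C_{i+1}}$, which is excluded. Hence $y\in(C^*)^{\fin}$. If $C:=C^*\cup\{y\}$ were a core, we would have $v_C=y$, which is also excluded. So $y\in(C^*)^\perp$. It follows that $y$ lies in no $M_C$, and that $\alpha(y)=y$.

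Next, suppose that $C^*$ meets $M_C=\sigma_C$ for some $C\in\mathcal H\setminus\{C^*\}$. If $C^*\subsetneq C$, this means $v_C\in C^*$, which is false. Otherwise the two cores are distant, and Lemma~\ref{nested} gives $r\in C^\infty$, which is absurd. Hence $g_{C^*\setminus J}=1$ and $\alpha(C^*)=\alpha_{C^*}(C^*)$.

By Lemma~\ref{local}, some $c\in\gen{C^*}$ conjugates $E\cap C^*$ into $\alpha(C^*)$. It centralizes $E\setminus C^*$, so it has the required property.
\end{proof}

\subsection{Proof of Proposition~\ref{single}}

For each $J$-component $L$, we choose $h_L\in\gen{\widehat J\,}$ with
\[h_L\lk(L)h_L^{-1}\subseteq\alpha(\widehat J\,).\]
If $\lk(L)\subseteq E$, we take $h_L:=c$. Otherwise put $Y:=\lk(L)\setminus J$ and $D:=D_Y$. By Lemma~\ref{local}, some $c_L\in\gen D$ conjugates $\lk(L)\cap D$ into $\alpha_D(D)$. The rest of $\lk(L)$ lies in $D^\perp$, so by Lemma~\ref{formula} we can take $h_L:=g_Yc_L$. Define $\delta:=\alpha$ on $\widehat J$, and $\delta(x):=h_Lxh_L^{-1}$ for $x\in L$.

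The group $W$ is obtained from $\gen{\widehat J\,}$ by amalgamating each $\gen{L\cup\lk(L)}$ along $\gen{\lk(L)}$. This remains true when each of these factors, with its amalgamated subgroup, is conjugated by $h_L\in\gen{\widehat J\,}$. The factors then have the Coxeter generating sets $\alpha(\widehat J\,)$ and $h_L(L\cup\lk(L))h_L^{-1}$, and each amalgamated subgroup is generated by a common subset of the two sets concerned. Hence their union $\delta(S)$ is a base.

The bijection of Definition~\ref{defdef} is given by $\alpha$ on the edges of $\widehat J$, and by conjugation by $h_L$ on the edges meeting $L$. So $\delta$ is an $(r,s,\omega)$-deformation.

Let $X$ be finite and closed, and suppose first that $J\subseteq X$. Then $c\in\gen{X\cap\widehat J\,}$. Let $L$ meet $X$, and let $Y,D$ be as above. As $v_D\in J\cup Y$, either $v_D\in X$ or $L\subseteq\sigma_D$. So $D\subseteq X$. Every $C$ occurring in $g_Y$ has $L\subseteq M_C$, so $C\subseteq X$ by \eqref{Mclosed}. Thus $h_L\in\gen{X\cap\widehat J\,}$. With Lemma~\ref{auto}, this gives $\gen{\delta(X)}=\gen X$, and a) follows.

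Suppose now that $J\not\subseteq X$. Then $X$ misses every $\sigma_C$, so $X\cap\widehat J\subseteq E$. If $L$ meets $X$, then $\lk(L)\subseteq E$, because a side meeting $\lk(L)$ contains $L$. Hence $h_L=c$, and $cXc^{-1}\subseteq\delta(S)$. This proves b), and with it a).

Finally, suppose that $J$ is the only core. Then $E=\{s\}\cup J^\perp$ and $\alpha$ is the identity on $E$. We can take $c=1$, and $h_L=\omega$ when $r\in\lk(L)$. For every $L$, the map $\delta$ is then conjugation by $h_L$ on all of $L\cup\lk(L)$. So it preserves the Coxeter matrix and extends to an automorphism, which has the stated properties.\qed

\section{Proof of the theorems}\label{proofs}

Fix a base $S$; all angle functions refer to its edges.

\begin{prop}\label{sequence}
Let $\theta$ be an angle function satisfying {\rm(D)} and {\rm(PF)}, and let $(J_\beta)_{\beta<\lambda}$ enumerate $\mathcal E=\{J\mid\theta(J)\ne1\}$ without repetition. There is a continuous sequence of bases $(S_\beta)_{\beta\le\lambda}$ with $S_0=S$ and $\theta_{S_\lambda}=\theta$ which satisfies {\rm a)} and {\rm b)} of Theorem~\ref{thm2}. If no member of $\mathcal E$ lies in a subset of type $H_3$, we can arrange that $S_\lambda$ is the image of $S$ under an automorphism.
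\end{prop}

\begin{proof}
By Proposition~\ref{coherent}, the cores of the members of $\mathcal E$ have a coherent point-finite orientation. Let $\mathcal G$ be the family of subgroups generated by its finite closed sets. By Proposition~\ref{closure}, $\mathcal G$ is directed and its union is $W$.

Let $J=\{r,s\}\in\mathcal E$ with $v_J=r$. Choose a generator $\rho$ of $\gen{rs}$ with $\rho^{\theta(J)}=rs$. The reflections $r':=\rho s$ and $s$ generate $\gen J$, so $r'$ is conjugate to $r$ in $\gen J$. Apply Proposition~\ref{single}, with the orientation restricted to the cores of $J$. We obtain a base $R_J$ for which every $G\in\mathcal G$ is standard, such that $\theta_{R_J}$ equals $\theta(J)$ at $J$ and $1$ at all other edges. In particular, no other edge of $S$ generates a conjugate of $\gen J$.

A deformation may change the diagram, so we cannot keep using the initial orientation. The bases $R_J$ will supply a new one at each step. We construct $S_\beta$ recursively so that:
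\begin{itemize}
\item[(1)] every $G\in\mathcal G$ is $S_\beta$-standard;
\item[(2)] $\theta_{S_\beta}$ equals $\theta$ at the edges $J_\xi$ with $\xi<\beta$, and $1$ at all others;
\item[(3)] for $G\in\mathcal G$, we have $S_{\beta+1}\cap G=S_\beta\cap G$ unless $G$ contains a conjugate of $\gen{J_\beta}$.
\end{itemize}

Suppose that $S_\beta$ is given, with $\beta<\lambda$. By Lemma~\ref{parabolic}, it has an edge $J'$ generating a conjugate of $\gen{J_\beta}$. By (2), $J'$ is not sharp-angled with respect to $R_{J_\beta}$. Every $G\in\mathcal G$ is standard for both $S_\beta$ and $R_{J_\beta}$. So Propositions~\ref{pf} and~\ref{coherent} give a coherent point-finite orientation of the cores of $J'$ in $S_\beta$ for which all the finite sets $S_\beta\cap G$ are closed. Apply Proposition~\ref{single} to $S_\beta$ and $J'$, choosing the new pair to be sharp-angled with respect to $R_{J_\beta}$. The resulting base $S_{\beta+1}$ satisfies (1)--(3).

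Each $G\in\mathcal G$ is a Coxeter group of finite rank, so it has finitely many conjugacy classes of finite subgroups. The groups $\gen{J_\xi}$ are pairwise non-conjugate. Hence the exception in (3) occurs only finitely often for each $G$.

Let $\beta$ be a limit ordinal. By the preceding paragraph and continuity below $\beta$, the set $S_\xi\cap G$ has a constant value $S_G$ for all large $\xi<\beta$. It is a Coxeter generating set of $G$, and $S_G=S_{G'}\cap G$ whenever $G\le G'$. The directed union $S_\beta:=\bigcup_G S_G$ is therefore a base with $S_\beta\cap G=S_G$. This gives (1) and continuity at $\beta$. The angle between two reflections of a standard subgroup $G$ depends only on the part of the base lying in $G$, so (2) holds as well. This completes the construction.

Suppose that no member of $\mathcal E$ lies in a subset of type $H_3$. Along with $S_\beta$, we construct an automorphism $\phi_\beta$ which maps $S$ onto $S_\beta$, stabilizes each $G\in\mathcal G$, and maps the subgroup generated by each edge of $S$ to a conjugate. Start with the identity. At a successor step, take $J':=\phi_\beta(J_\beta)$, which lies in no subset of $S_\beta$ of type $H_3$, and compose $\phi_\beta$ with the automorphism given by Proposition~\ref{single}. For each $G$, all but finitely many of these automorphisms are the identity on $G$. At a limit ordinal, the restrictions $\phi_\xi|_G$ are thus eventually equal to one automorphism of $G$, and together these define $\phi_\beta$.
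\end{proof}

\subsection*{Proof of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}

For any base $R$, the function $\theta_R$ satisfies (D) and (PF) by Propositions~\ref{delta} and~\ref{pf}. Together with Proposition~\ref{sequence}, this proves Theorem~\ref{thm3}.

Now apply Proposition~\ref{sequence} to $\theta=\theta_R$. By Lemma~\ref{angles}, $S_\lambda$ is sharp-angled with respect to $R$. This proves Theorems~\ref{thm1} and~\ref{thm2}.\qed

\subsection*{Proof of Corollary~\ref{countable}}

Condition (PF) clearly implies the stated condition. Conversely, assume (D) and the stated condition, and enumerate $S$ as $x_1,x_2,\dots$. For each core, choose a side whose first vertex comes as late as possible. If $x_n$ lies in the chosen side of $C$, then $\{x_1,\dots,x_n\}$ meets all sides of $C$. This happens for only finitely many $C$, so (PF) holds. The last assertion is proved in Subsection~\ref{uncountable}.\qed

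\section{Examples}\label{examples}

In each example, all labels which are not specified are infinite.

\subsection{Edges which cannot be deformed together}

Take edges $J_n=\{r_n,s_n\}$ with label $5$, for $n\in\mathbb N$, such that distinct $J_n$ commute. Add a vertex $a$ commuting with all $r_n$, and a vertex $b$ commuting with all $s_n$. Each $J_n$ is its own only core, with sides $\{r_n,a\}$ and $\{s_n,b\}$, so it is a $\Delta$-edge. By Theorem~\ref{thm3}, an angle function comes from a base if and only if it differs from $1$ at only finitely many $J_n$.

\subsection{An obstruction in uncountable rank}\label{uncountable}

Take mutually commuting edges $J_{n,\xi}=\{r_{n,\xi},s_{n,\xi}\}$ with label $5$, for $n\in\mathbb N$ and $\xi<\omega_1$. Add vertices $a_n$ and $b_\xi$, where $a_n$ commutes with $r_{n,\xi}$ for all $\xi$, and $b_\xi$ commutes with $s_{n,\xi}$ for all $n$. Each $J_{n,\xi}$ is a $\Delta$-edge and its own only core, with sides $\{r_{n,\xi},a_n\}$ and $\{s_{n,\xi},b_\xi\}$. Let $\theta$ equal $2$ at all these edges.

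A finite set meets both sides of only finitely many of them. In particular, $\theta$ is realized in every countable subdiagram. However, (PF) fails. If each $a_n$ lies in only finitely many chosen sides, then only countably many chosen sides contain some $a_n$. There is then a $\xi$ such that $b_\xi$ lies in the chosen side of $J_{n,\xi}$ for every $n$. So $\theta$ comes from no base.

\subsection{A $\Delta$-edge which cannot be deformed}

Take vertices $r,s,b$, and $t_n,u_n,e_n$ for $n\ge1$. Give $J=\{r,s\}$ the label $5$, and give $\{s,t_n\}$ and $\{t_n,u_n\}$ the label $3$. Impose the following commutations:
\begin{itemize}
\item $r$ commutes with every $t_n$;
\item $r$ and $s$ commute with $b$ and with all $u_n$ and $e_n$;
\item $u_n$ commutes with $t_{n+1}$;
\item $e_n$ commutes with $b$, and with $t_i$ and $u_i$ for all $i\ge n$.
\end{itemize}

The cores of $J$ are $J$, the sets $J\cup\{t_n\}$ of type $H_3$, and the sets $C_n:=J\cup\{t_n,u_n\}$ of type $H_4$. As $J^\infty=\emptyset$, those of the first two kinds are flexible. The $C_n$-components are
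\[\{t_i,u_i\mid i<n\}\ \ (\text{if }n>1)\qquad\text{and}\qquad\{b\}\cup\{t_i,u_i,e_i\mid i>n\},\]
with boundaries $J\cup\{t_n\}$ and $J\cup\{u_n\}$ respectively. So $J$ is a $\Delta$-edge, and its angle can be changed in every finite subdiagram containing it. But $\{t_1,b\}$ meets all sides of every $C_n$, so (PF) fails. By Theorem~\ref{thm3}, $J$ is sharp-angled with respect to every base.

\end{document}
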